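# The Complete Equivalence Spectrum as an Energy Game, in Provably Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Bisping's spectroscopy game to one energy game for the complete strong linear-time–branching-time spectrum up to bisimilarity. It includes possible worlds, completed traces, completed simulation and singleton failures. On systems with $n$ processes, every notion definable in the game can be decided in time $O^*(2.829^n)$.

Exponential time is optimal here without any complexity assumption: no deterministic random access machine decides possible worlds equivalence in time $O^*(1.889^n)$. We also identify a family of EXPTIME-complete notions and show that all other notions of the game are in PSPACE.

## 1 Introduction

Consider a device that is switched on ($a$) and then answers one of two queries, $b$ or $c$. Here are two models of it:

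$$\mathsf L=a.(b.x+c.y)+a.(b.x'+c.y'),\qquad \mathsf R=a.(b.x+c.y')+a.(b.x'+c.y).$$

No single run tells them apart. Still, they permit different deterministic implementations: $a.(b.x+c.y)$ resolves the choices of $\mathsf L$, but not those of $\mathsf R$. If we rename $c$ to $b$, this difference disappears, since both models then have the same four implementations $a.b.z$. Comparing processes in this way is *possible worlds semantics* [19], one of the notions in van Glabbeek's spectrum [10].

Bisping [4] showed that one 6-dimensional energy game characterizes thirteen notions of equivalence and decides them in time $2^{O(n)}$. His bound for arbitrary budgets is doubly exponential. The algorithm of Lemke and Bisping [15], which is polynomial in the size of the game, makes that bound singly exponential too.

Two gaps remain. First, the game does not cover the spectrum. It returns the same answer for our pair before and after the renaming (Example 1), so it cannot decide possible worlds. This notion was already set aside in [6], together with completed traces and completed simulation. Singleton failures are missing as well.

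Second, the argument in [4] that exponential time is optimal rests on the PSPACE-hardness of trace equivalence [14]. This is only conditional. For a problem in PSPACE, even a superpolynomial lower bound would separate P from PSPACE.

Closing the first gap lets us close the second. Throughout, $O^*$ hides factors polynomial in the input size, and $\theta=3/2^{2/3}>1.889$.

**Main theorem.** *There is a 9-dimensional declining energy game with the following properties.*

1. *It characterizes every notion definable by its dimensions. These include all notions of [4] and the complete spectrum up to bisimilarity.*
2. *Each of these notions can be decided in time $O^*(2^{3n/2})$.*
3. *For $c<\theta$, no deterministic word RAM decides possible worlds in time $O^*(c^n)$.*

*In particular, deciding the spectrum takes time $2^{\Theta(n)}$, unconditionally.*

**Contributions.**

- Subsection 2.2 adds *three dimensions of formula prices* that locate the missing notions.
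- Section 3 presents the *extended game* and proves it *correct for all coordinates*.
- Section 4 solves the game *faster than its moves can be listed*.
- Subsections 5.1 and 5.2 prove the *unconditional lower bound*.
- Subsection 5.3 *classifies every coordinate* as EXPTIME-complete or in PSPACE.

## 2 Distinctions in the Complete Spectrum

### 2.1 Systems, Formulas, and Worlds

We consider finite labeled transition systems with $n$ processes and actions $\Sigma=\{a_1,\dots,a_m\}$, where $m\ge1$. We write $I(p)$ for the actions enabled at $p$, $\delta_a(Q)$ for the $a$-successors of a set $Q$, and $[j]$ for $\{1,\dots,j\}$.

Formulas and clauses of Hennessy–Milner logic are given by

$$\varphi::=\langle a\rangle\varphi\mid\textstyle\bigwedge\{\psi,\dots,\psi\},\qquad \psi::=\varphi\mid\neg\varphi,$$

with the usual semantics and $\top=\bigwedge\varnothing$. Formulas $\langle a\rangle\varphi$ are *observations*. Clauses $\neg\varphi$ are *negative*, and the others are *positive*. *Depth* always means modal depth. A formula *distinguishes* $p$ from $Q$ if it is true at $p$ and false at every $q\in Q$.

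The *refusal* of $X\subseteq\Sigma$ is $\mathsf{ref}(X)=\bigwedge\{\neg\langle a\rangle\top\mid a\in X\}$. It is *special* if $X=\Sigma$ or $X$ is a singleton.

**Definition 1 (Possible worlds [10, 19]).** A *ready simulation* is a relation in which related processes $w,p$ have $I(w)=I(p)$, and each step $w\xrightarrow{a}w'$ is matched by a step $p\xrightarrow{a}p'$ with $w',p'$ related. A *world* of $p$ is a deterministic process, of any possibly infinite system, that a ready simulation relates to $p$. We write $p\preceq_{\mathrm{PW}}q$ if every world of $p$ is a world of $q$.

### 2.2 Nine Dimensions of Prices

**Definition 2 (Formula prices).** The price $\mathsf{expr}(\varphi)\in\mathbb N^9$ records:

1. the depth of $\varphi$;
2. the nesting depth of conjunctions, where $\top$ counts as one;
3. the largest depth of a positive clause;
4. the largest depth of the second-deepest positive clause of a conjunction;
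5. the largest depth of a negative clause;
6. the nesting depth of negations;
7. the least $k$ such that, in every conjunction, the positive clauses deeper than $k$ are observations of pairwise different actions;
8. the nesting depth of negations, ignoring those in subformulas $\mathsf{ref}(\Sigma)$;
9. the nesting depth of negations, ignoring those in subformulas $\mathsf{ref}(\{a\})$.

Empty maxima are 0. A *coordinate* $e\in(\mathbb N\cup\{\infty\})^9$ defines the language $\mathcal O_e=\{\varphi\mid\mathsf{expr}(\varphi)\le e\}$. We write $p\preceq_e q$ if no formula of $\mathcal O_e$ distinguishes $p$ from $\{q\}$.

The first six dimensions are exactly those of [4]. Every coordinate from there keeps its meaning when extended by $(\infty,\infty,\infty)$.

Let $\mathbf 1_i$ be the unit vectors and $\mathbf 1_\neg=\mathbf 1_6+\mathbf 1_8+\mathbf 1_9$. We take $\mathcal O_e$ to be empty if $e$ has a negative entry. Unfolding the definition, $\langle a\rangle\varphi\in\mathcal O_e$ iff $\varphi\in\mathcal O_{e-\mathbf 1_1}$. A conjunction is in $\mathcal O_e$ iff it is a special refusal of price at most $e$, or $e_2\ge1$ and the following hold for $f=e-\mathbf 1_2$:

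- **(C1)** For each negative clause $\neg\varphi$, the formula $\varphi$ is in $\mathcal O_{f-\mathbf 1_\neg}$ and has depth at most $e_5$.
- **(C2)** Each positive clause is in $\mathcal O_f$ and has depth at most $e_3$.
- **(C3)** At most one positive clause is deeper than $e_4$.
- **(C4)** The positive clauses deeper than $e_7$ are observations of pairwise different actions.

**Proposition 1.** *The remaining notions of the spectrum have these coordinates.*

| Notion | Coordinate |
|---|---|
| completed traces | $(\infty,2,0,0,1,1,0,0,1)$ |
| singleton failures | $(\infty,2,0,0,1,1,0,1,0)$ |
| completed simulation | $(\infty,\infty,\infty,\infty,1,1,\infty,0,1)$ |
| possible worlds | $(\infty,\infty,\infty,\infty,1,1,0,1,1)$ |

*Proof.* Up to trivial conjunctions, the first three languages are the standard characteristic ones [10]. They consist of traces optionally ending in $\mathsf{ref}(\Sigma)$, traces optionally ending in some $\mathsf{ref}(\{a\})$, and simulation formulas with the atom $\mathsf{ref}(\Sigma)$, respectively.

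Call the fourth language $\mathcal O_{\mathrm{PW}}$, and read an observation as a conjunction with one clause. Then:

> $(\ast)$ Each $\varphi\in\mathcal O_{\mathrm{PW}}$ consists of observations $\langle a\rangle\varphi_a$ of pairwise different actions, with $\varphi_a\in\mathcal O_{\mathrm{PW}}$, and of clauses whose truth depends only on the enabled actions.

By induction, a process satisfies every such $\varphi$ that one of its worlds satisfies. Conversely, if $p$ satisfies $\varphi$, so does some world of $p$. To build it, choose an $a$-successor for each $a\in I(p)$ and attach a world of that successor, both satisfying $\varphi_a$ if $\varphi_a$ is present. (Every process has a world: fix one successor per process and enabled action.) Hence $p\preceq_{\mathrm{PW}}q$ excludes distinguishing formulas in $\mathcal O_{\mathrm{PW}}$.

Now suppose there is no such formula, and let $w$ be a world of $p$. Write $w_a$ for its $a$-successor. Put $\chi_0(w)=\top$ and

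$$\chi_{j+1}(w)=\textstyle\bigwedge\big(\{\langle a\rangle\chi_j(w_a)\mid a\in I(w)\}\cup\{\neg\langle a\rangle\top\mid a\notin I(w)\}\big).$$

These formulas are in $\mathcal O_{\mathrm{PW}}$ and hold at $p$, hence at $q$. Since $\chi_{j+1}$ implies $\chi_j$ and the system is finite, the pairs $(w',q')$ such that $q'$ satisfies all $\chi_j(w')$ form a ready simulation. So $w$ is a world of $q$. ∎

We do not treat the infinitary variants in [10] separately, since they coincide with the finitary ones on finite systems.

**Example 1.** The process $\mathsf L$ is distinguished from $\mathsf R$ by

$$\langle a\rangle\textstyle\bigwedge\{\langle b\rangle\langle x\rangle\top,\langle c\rangle\langle y\rangle\top\}\quad\text{and}\quad\langle a\rangle\bigwedge\{\neg\langle b\rangle\langle x'\rangle\top,\neg\langle c\rangle\langle y'\rangle\top\}.$$

In six dimensions, their prices are $(3,2,2,2,0,0)$ and $(3,2,0,0,2,1)$. These are the only minimal prices. Indeed, the processes agree up to depth 2 and have the same ready traces. So a distinguishing formula needs depth 3 and a conjunction with one negative or two positive clauses of depth at least 2.

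All of this remains true after renaming $c$ to $b$. But the seventh price of the first formula then rises from 0 to 2.

## 3 An Energy Game for All Nine Dimensions

### 3.1 Declining Energy Games

We use the game model of [4]. Each position belongs to the attacker or the defender, and each move updates an energy vector $e$. An update may subtract a 0/1-vector, where $\infty-1=\infty$. It may also apply $\mathsf{min}_D$, which replaces $e_1$ by the minimum of $e_1$ and the $e_i$ with $i\in D$. We allow parallel moves, which could be avoided by subdividing them.

The attacker wins a play if it ends in a defender position without moves and no component has become negative. So the sets $\mathsf{Win}(g)$ of *winning budgets* are defined inductively. At an attacker position, some move must turn $e$ into a winning budget of its target. At a defender position, every move must do so. These sets are upward-closed.

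### 3.2 The Extended Spectroscopy Game

In [4], the attacker may single out one clause of a conjunction to be deeper than the rest. For possible worlds, they need one such clause *per action*. We therefore offer a menu of slots. Slot $i\ge1$ takes an observation of $a_i$, and slot 0 takes any formula of depth at most $e_7$. Whenever the attacker splits the menu, they declare one side *light*, which limits its depth to $e_4$.

**Definition 3 (Extended game).** For processes $p,q$ and sets $Q,Q_*,Q_1,Q_2$ of processes, the attacker owns

- main positions $(p,Q)$ and clause positions $(p,q)^\wedge$,
- menu positions $(p,Q)^{\ge i}$ for $0\le i\le m+1$, and slot positions $(p,Q)^{=i}$ for $0\le i\le m$.

The defender owns positions $(p,Q,Q_*)_{\mathsf d}$ and $(p,Q_1,Q_2)^{i,s}_{\mathsf d}$, where the two sets are disjoint, $0\le i\le m$, and $s\in\{1,2\}$ names the light side. The moves are as follows.

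| Move | From | To | Update | Condition |
|---|---|---|---|---|
| observation | $(p,Q)$ | $(p',\delta_a(Q))$ | $-\mathbf 1_1$ | $p\xrightarrow{a}p'$ |
| refusal | $(p,Q)$ | $(p,\varnothing)$ | $\mathbf 1_2-\mathsf{expr}(\varphi)$ | a special refusal $\varphi$ distinguishes $p$ from $Q$ |
| challenge | $(p,Q)$ | $(p,Q\setminus Q_*,Q_*)_{\mathsf d}$ | $-\mathbf 1_2$ | $Q_*\subseteq Q$ |
| answer | $(p,Q,Q_*)_{\mathsf d}$ | $(p,q)^\wedge$ | none | $q\in Q$ |
| positive decision | $(p,q)^\wedge$ | $(p,\{q\})$ | $\mathsf{min}_{3,4,7}$ | |
| negative decision | $(p,q)^\wedge$ | $(q,\{p\})$ | $\mathsf{min}_5$ and $-\mathbf 1_\neg$ | |
| revival | $(p,Q,Q_*)_{\mathsf d}$ | $(p,Q_*)^{\ge0}$ | $\mathsf{min}_3$ | $Q_*\ne\varnothing$ |
| split | $(p,Q)^{\ge i}$ | $(p,Q_1,Q_2)^{i,s}_{\mathsf d}$ | none | $Q=Q_1\uplus Q_2$, $i\le m$ |
| pick | $(p,Q_1,Q_2)^{i,s}_{\mathsf d}$ | $(p,Q_1)^{=i}$ | $\mathsf{min}_4$ if $s=1$ | $Q_1\ne\varnothing$ |
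| pass | $(p,Q_1,Q_2)^{i,s}_{\mathsf d}$ | $(p,Q_2)^{\ge i+1}$ | $\mathsf{min}_4$ if $s=2$ | $Q_2\ne\varnothing$ |
| free slot | $(p,Q)^{=0}$ | $(p,Q)$ | $\mathsf{min}_7$ | |
| action slot | $(p,Q)^{=i}$ | $(p',\delta_{a_i}(Q))$ | $-\mathbf 1_1$ | $i\ge1$, $p\xrightarrow{a_i}p'$ |

### 3.3 Correctness: Budgets Are Prices

Given a budget $f$, a formula *fits* slot 0 if its depth is at most $f_7$. It fits slot $i\ge1$ if it is an observation of $a_i$.

**Lemma 1 (Soundness).** *If $e\in\mathsf{Win}((p,Q))$, then some formula of $\mathcal O_e$ distinguishes $p$ from $Q$.*

*Proof.* We use induction on the derivation of wins and simultaneously prove three claims about a winning budget $f$.

- **(a)** At $(p,q)^\wedge$, some clause is true at $p$ and false at $q$. It is either $\neg\varphi$ with $\varphi\in\mathcal O_{f-\mathbf 1_\neg}$ of depth at most $f_5$, or a formula in $\mathcal O_f$ of depth at most $\min(f_3,f_4,f_7)$.
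- **(b)** At $(p,Q)^{=i}$, some formula of $\mathcal O_f$ that fits slot $i$ distinguishes $p$ from $Q$.
- **(c)** At $(p,Q)^{\ge i}$, there are formulas in $\mathcal O_f$ whose conjunction distinguishes $p$ from $Q$. They fit pairwise different slots $j\ge i$, and at most one is deeper than $f_4$.

Claims (a) and (b) follow directly from the hypothesis at the successor position. For (c), take a winning split. Combine the formula that (b) gives for $Q_1$ with those that (c) gives for $Q_2$, omitting empty sides. The light side contributes no formula deeper than $f_4$, and the other side at most one.

At a main position, a winning observation move prefixes the successor's formula with $\langle a\rangle$. After a winning refusal move for $\varphi$, the hypothesis gives a formula within the remaining budget. Every formula costs at least $\mathbf 1_2$, so $\mathsf{expr}(\varphi)\le e$.

For a winning challenge, conjoin the clauses from (a) for all $q\in Q\setminus Q_*$ with the formulas from (c) for $Q_*$, if that set is nonempty. The latter have depth at most $e_3$ because of the revival update. The conjunction distinguishes $p$ from $Q$ and satisfies (C1)–(C4). ∎

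**Lemma 2 (Completeness).** *If $\varphi\in\mathcal O_e$ distinguishes $p$ from $Q$, then $e\in\mathsf{Win}((p,Q))$.*

*Proof.* We use induction on $\varphi$, for all $p,Q,e$. For an observation, the attacker plays the matching observation move. For a special refusal, they play the refusal move and then challenge to $(p,\varnothing,\varnothing)_{\mathsf d}$, where the defender is stuck.

Otherwise $\varphi$ is a conjunction satisfying (C1)–(C4). Call a positive clause *deep* if it is deeper than $\min(e_4,e_7)$. The deep clauses fit pairwise different slots. If $e_7\le e_4$, this is (C4). If $e_4<e_7$, there is at most one by (C3), and it fits slot 0 or, by (C4), an action slot.

The attacker challenges with the set $Q_*$ of those $q\in Q$ that satisfy all clauses except possibly deep ones. Each other $q$ falsifies a negative clause or a positive clause that is not deep. By (C1) or (C2), the corresponding decision leaves enough energy to apply the hypothesis.

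Assign each $q\in Q_*$ to the slot of a deep clause that it falsifies. At menu $i$, the attacker takes for $Q_1$ the processes assigned to slot $i$. They declare side 2 light if that slot holds a clause deeper than $e_4$, and side 1 otherwise. By (C2) and (C3), every clause is still within budget when its slot is picked. The slot move then wins by the hypothesis. At menu $m$, the set $Q_2$ is empty. ∎

Together, the lemmas give the following.

**Theorem 1 (Correctness).** *For every coordinate $e$, we have $p\preceq_e q$ iff no minimal winning budget of $(p,\{q\})$ is below or equal to $e$. The minimal winning budgets are exactly the minimal prices of distinguishing formulas.*

## 4 Computing Equivalences

Our game, like the full game of [4], has $O^*(2^n)$ attacker positions but at least $3^n$ moves. The excess comes from choosing partitions. We avoid listing them by means of *subset convolution*,

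$$(b*c)(Y)=\sum_{X\subseteq Y}b(X)\,c(Y\setminus X).$$

For 0/1-arrays over the subsets of an $r$-element set, all its values can be computed in time $2^r r^{O(1)}$ [7]. Recomputing them after every newly found win would be too slow, so we update them lazily.

### 4.1 Finding New Unions

**Lemma 3.** *Let $\mathcal B,\mathcal C\subseteq2^{[n]}$ start empty and grow by insertions. A query presents a set $A$ and asks for some $B\in\mathcal B$ with $A\cap B=\varnothing$ and $A\cup B\notin\mathcal C$, if one exists. All insertions and $O(2^n)$ interleaved queries can be served in total time $O^*(2^{3n/2})$.*

*Proof.* Put $J=\lceil n/2\rceil$. A *node* is a triple $(j,B_0,C_0)$ with $0\le j\le J$ and $B_0\subseteq C_0\subseteq[j]$. With $R=[n]\setminus[j]$, it maintains two 0/1-arrays indexed by $X\subseteq R$:

$$b(X)=1\iff B_0\cup X\in\mathcal B,\qquad c(X)=1\iff C_0\cup(R\setminus X)\notin\mathcal C.$$

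If $C_0=(A\cap[j])\uplus B_0$, then $(b*c)(R\setminus A)$ counts the valid answers $B$ with $B\cap[j]=B_0$.

Each node also stores a snapshot of its arrays, the convolution of that snapshot, and a log of later changes. It renews the snapshot after every $2^J$ changes. A change affects at most one summand of any given convolution value. So a current value can be obtained from the stored one in time $O^*(2^J)$.

To answer a query, check that the count at level 0 is positive. Extend $B_0$ level by level, keeping the count positive. At level $J$, try all $2^{n-J}$ completions. This takes time $O^*(2^{n/2})$.

An insertion is forwarded only to the nodes that it changes. Level $j$ has $3^j$ nodes, and each sees at most $2\cdot2^{n-j}$ changes. Its initialization and maintenance therefore cost

$$O^*\big(3^j2^{n-j}+3^j4^{n-j}/2^J\big)\subseteq O^*\big(6^{n/2}+4^n/2^{n/2}\big)=O^*(2^{3n/2}).\qquad∎$$

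### 4.2 Complexity

**Theorem 2 (Upper bound).** *For each fixed coordinate $e$, the preorder $\preceq_e$ can be computed in time $O^*(2^{3n/2})$. All minimal winning budgets can be computed in time $O^*(2^{O(n)})$.*

*Proof.* Only constantly many energies are reachable from $e$. So there are $O^*(2^n)$ facts of the form "$f$ wins at attacker position $g$". Apart from challenges and splits, the attacker's moves give $O^*(2^n)$ Horn rules between these facts.

For challenges, fix $p$ and $f$ and consider three families:

- $\mathcal A$ contains the sets for which the attacker wins after every answer.
- $\mathcal B$ contains $\varnothing$ and the sets for which the attacker wins after the revival.
- $\mathcal C$ contains the sets $Q$ for which $f$ wins at $(p,Q)$.

Membership in $\mathcal A$ and $\mathcal B$ is given by $O^*(2^n)$ further facts and Horn rules. The challenge becomes one *union rule*: disjoint $A\in\mathcal A$ and $B\in\mathcal B$ yield $A\cup B\in\mathcal C$. Splits likewise give one union rule for each $p,f,i,s$.

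We derive facts with the usual worklist algorithm for Horn rules. For each of the polynomially many union rules, we keep two copies of the structure of Lemma 3, with the roles of $\mathcal A$ and $\mathcal B$ exchanged. Facts are inserted as soon as they are derived.

When processing a new member of $\mathcal A$ or $\mathcal B$, we query it and add the resulting union to $\mathcal C$, until no answer remains. This closes the families under the rule, since any pair is covered when its later member is processed. Each query either adds a set to $\mathcal C$ or finishes a fact. Hence each rule causes $O(2^n)$ queries, and the first claim follows.

For the second claim, let $N=O^*(3^n)$ be the number of positions. Energies only decline, so a winning strategy can skip any repetition of a position. Plays with fewer than $N$ moves thus suffice, and truncating a winning budget's entries at $N$ keeps it winning. We can therefore solve the game for all $(N+1)^9$ remaining budgets by backward propagation. ∎

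## 5 Exponential Time Is Necessary

Our machine model is the deterministic unit-cost *word RAM*. It has finitely many registers, indirect loads and stores, and words of length polynomial in the input length. Its finitely many operations are computable in time polynomial in the word length.

### 5.1 Worlds Can Simulate Alternation

We will store the tape of an alternating machine in the set $Q$ of a game position. The obstacle is universal branching. Both branches need the whole tape, but a conjunction only *partitions* $Q$. We need a code in which each of two parts determines the whole, and in which the attacker cannot cheat by partitioning differently.

**Lemma 4 (Codes, after Coppersmith and Winograd [9]).** *For $h$ divisible by 3, there are $M=\theta^{h-o(h)}$ partitions $(A_y,B_y,C_y)_{y\in[M]}$ of $[h]$ into parts of size $h/3$ such that $A_x\cup B_y\cup C_z=[h]$ only if $x=y=z$.*

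The proof is in Appendix A.1. We write $U_y=A_y\cup B_y$. Note that $U_x\subseteq U_y$ only if $x=y$: the inclusion gives $C_y=C_x$, and hence $A_x\cup B_x\cup C_y=[h]$.

An *$M$-machine* is an alternating Turing machine with one circular tape of fixed length over the alphabet $[M]$. The last cell holds an end marker $\#$, which occurs nowhere else and never changes. The head starts on the first cell. States are existential, accepting, or *forks*. A fork is universal, has two successor states, and changes neither tape nor head. Forks are entered only with the head on the first cell. Acceptance requires a finite accepting computation tree.

**Lemma 5 (Reduction).** *Fix a code from Lemma 4. Given an $M$-machine $\mathcal M$ and an initial tape of length $k$, one can construct in polynomial time a system with $hk+O(|\mathcal M|)$ processes, including $p_0$ and $q_0$, such that:*

- *if $\mathcal M$ accepts, a negation-free formula of $\mathcal O_{\mathrm{PW}}$ distinguishes $p_0$ from $\{q_0\}$;*
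- *otherwise, $p_0\preceq_{\mathrm{PW}}q_0$.*

*Proof.* The actions are $\mathsf l$, $\mathsf r$, $\mathsf{acc}$, and $[X,Y,d]$ for $X,Y\subseteq[h]$ and $d\in\{-1,0,1\}$. The process $\bot$ has no transitions. *Every other process has a transition to $\bot$ for every action.* We list only the additional transitions.

*Data.* A process $\mathsf{all}$ has a loop for every action. There are *data processes* $(i,j)\in\mathbb Z_k\times[h]$, with loops for $\mathsf l$ and $\mathsf r$. Under $[X,Y,d]$, the process $(i,j)$ moves

- to $(i-d,j)$ if $i\ne0$;
- to every $(-d,j')$ with $j'\in Y$ if $i=0$ and $j\in X$;
- to $\mathsf{all}$ if $i=0$ and $j\notin X$.

*Block $i$* of a set $Q$ is $\{j\mid(i,j)\in Q\}$. A tape $x=x_0\dots x_{k-1}$, listed from the head onward, is represented by the set $U(x)$ whose block $i$ is $U_{x_i}$. Define $A(x)$ and $B(x)$ in the same way.

*Control.* The control states are the machine states $s$ and auxiliary copies $s^A,s^B$. Each has a set of processes called its *options*. A transition to a control state means transitions to all its options.

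- An accepting state has one option, with an $\mathsf{acc}$-loop.
- An existential state has one option per instruction. For "read $y$, write $y'$, move by $d$, enter $s'$", the option has a $[U_y,U_{y'},d]$-transition to $s'$.
- A fork with successors $s_1,s_2$ has one option, with an $\mathsf l$-transition to $s_1^A$ and an $\mathsf r$-transition to $s_2^B$.
- The state $s^A$ has one option per symbol $y$, with an $[A_y,U_y,1]$-transition. It leads to $s$ if $y=\#$ and to $s^A$ otherwise. The options of $s^B$ use $B_y$ instead.

Finally, $p_0$ has an $\mathsf l$-transition to the initial state, and $q_0$ has $\mathsf l$-transitions to the representation of the initial tape. Below, we consider only reachable configurations $(s,x)$.

*From acceptance to a formula.* By induction on accepting trees, we distinguish an option of $s$ from $U(x)\cup\{\bot\}$. For an accepting state, use $\langle\mathsf{acc}\rangle\langle\mathsf{acc}\rangle\top$. For an existential step, prefix the successor's formula with $\langle[U_y,U_{y'},d]\rangle$.

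For a fork, let $\varphi_1,\varphi_2$ be the successors' formulas. Put

$$\alpha=\langle[A_{x_0},U_{x_0},1]\rangle\cdots\langle[A_{x_{k-1}},U_{x_{k-1}},1]\rangle,$$

and define $\beta$ likewise from $B$. These action sequences map $A(x)$ and $B(x)$, respectively, to $U(x)\cup\{\bot\}$. So $\bigwedge\{\langle\mathsf l\rangle\alpha\varphi_1,\langle\mathsf r\rangle\beta\varphi_2\}$ holds at the fork's option. Its first clause fails on $A(x)$, its second fails on $B(x)$, and both fail at $\bot$. One more $\langle\mathsf l\rangle$ in front of the initial configuration's formula handles $p_0,q_0$.

*From a formula to acceptance.* Suppose $\varphi\in\mathcal O_{\mathrm{PW}}$ distinguishes $o\ne\bot$ from a set $Q\not\ni\bot$. All these processes enable the same actions. By $(\ast)$, each $q\in Q$ therefore falsifies one of the observations in $\varphi$. This gives:

> $(\dagger)$ There is a partition of $Q$ into sets $Q_a$ such that, whenever $Q_a\ne\varnothing$, a shallower formula of the language distinguishes some $a$-successor $o_a\ne\bot$ of $o$ from $\delta_a(Q_a)\setminus\{\bot\}$.

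Here $o_a\neq\bot$ because $\bot\in\delta_a(Q_a)$. The rest of the proof uses only $(\dagger)$.

By descent on the depth, $Q$ cannot contain $\mathsf{all}$. Say that a control state *beats* $Q$ if one of its options is distinguished from $Q$. If $Q$ is a nonempty set of data processes and that option uses $[X,Y,d]$, then $(\dagger)$ assigns all of $Q$ to this action. Block 0 of $Q$ must then be contained in $X$, and the next control state beats the image of $Q$ with smaller depth.

We show by induction on the depth that $(s,x)$ is accepted whenever $s$ beats $U(x)$. Accepting states are immediate. At an existential state, $U_{x_0}\subseteq U_y$ forces $y=x_0$. So the chosen instruction applies, and the image represents the next tape.

At a fork, $(\dagger)$ gives $U(x)=Q'\uplus Q''$, where $s_1^A$ beats $Q'$ and $s_2^B$ beats $Q''$ if these sets are nonempty. Neither is empty, since $U_{x_0}$ is too large to fit in any $A_y$ or $B_z$.

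Follow the two branches in parallel. At their step $i$, starting from $i=0$, they choose symbols $y,z$ such that the original blocks satisfy $Q'_i\subseteq A_y$ and $Q''_i\subseteq B_z$. Then $A_y\cup B_z\cup C_{x_i}=[h]$, so $y=z=x_i$. It follows that $Q'_i=A_{x_i}$ and $Q''_i=B_{x_i}$. Both branches thus replace this block by $U_{x_i}$ and remain nonempty.

Both continue exactly until $x_i=\#$, that is, for $k$ steps. At that point, $s_1$ and $s_2$ each beat $U(x)$ with smaller depth, and the hypothesis applies. Applying $(\dagger)$ to $p_0,\{q_0\}$ completes the proof. ∎

### 5.2 From Alternation to Running Time

The classical simulation of time $2^L$ in alternating space $O(L)$ [8] would lose a constant factor in the exponent. We need to use just $L+o(L)$ bits, even for a RAM.

**Lemma 6 (Tight simulation).** *Let $g\ge2$ be an integer and $M\ge2^{g+2}$. Suppose a word RAM halts within $2^{(g-1)|z|^2}$ steps on all sufficiently long binary inputs $z$. Then some $M$-machine agrees with it on all sufficiently long $z$, when started on a tape of $|z|^2$ cells holding $z$, blanks, and $\#$.*

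The proof, in Appendix A.2, adapts the memory routing of [12, 13].

**Theorem 3 (Lower bound).** *The possible worlds preorder and equivalence are EXPTIME-complete. For $c<\theta$, no deterministic word RAM decides either of them in time $O^*(c^n)$.*

*Proof.* In the system of Lemma 5, add a process $q_1$ with the transitions of both $p_0$ and $q_0$. These two differ only in their $\mathsf l$-successors, so the worlds of $q_1$ are those of $p_0$ together with those of $q_0$. Hence $q_1$ and $q_0$ are equivalent iff $p_0\preceq_{\mathrm{PW}}q_0$. It suffices to treat the preorder on these systems.

Membership in EXPTIME is Theorem 2. Every EXPTIME language has an alternating machine with polynomial space [8]. For a sufficiently large fixed $M$, this can be made an $M$-machine by marking the head position and returning to the first cell before each fork. So Lemma 5 gives hardness.

Now suppose an algorithm runs in time $O^*(c^n)$ with $1<c<\theta$. By Lemma 4, fix $h$ so large that $g=\lfloor\log_2M\rfloor-2$ satisfies $g\ge2$ and $c^h<2^{g-1}$.

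Define a RAM $D$ that reads its input $z$ as a padded description of an $M$-machine $\mathcal M$, rejecting malformed inputs. It builds the system of Lemma 5 for $\mathcal M$ on the tape of $|z|^2$ cells holding $z$. It then runs the assumed algorithm and accepts iff $p_0\preceq_{\mathrm{PW}}q_0$. For long $z$, this takes time

$$O^*\big(c^{\,h|z|^2+O(|z|)}\big)\le 2^{(g-1)|z|^2}.$$

By Lemma 6, some $M$-machine $\mathcal M$ agrees with $D$ on all long inputs. But on a long padded description of this very machine, $D$ accepts iff $\mathcal M$ does not. This is a contradiction. ∎

### 5.3 Where the Hardness Lives

The difficulty comes from unbounded branching across actions combined with bounded branching within an action. Put $\nu(e)=\min(e_6,e_8,e_9)$.

**Theorem 4 (Classification).** *Let $e$ be a fixed coordinate. If*

$$e_1=e_2=e_3=e_4=\infty,\qquad e_7<\infty,\qquad \min(e_5,\nu(e))<\infty,$$

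*then deciding $\preceq_e$ is EXPTIME-complete and takes time $2^{\Theta(n)}$, unconditionally. Otherwise, it is in PSPACE.*

*Proof.* For hardness, we modify Lemma 5 so that shallow clauses and a bounded number of negations do not help the attacker. In the other cases, winning strategies can be explored with a polynomial stack. The full proof is in Appendix A.3. ∎

In particular, every coordinate of [4] is in PSPACE. An unconditional exponential lower bound for one of them would separate P from PSPACE.

## 6 Conclusion and Related Work

One energy game suffices for the complete strong spectrum, and deciding that spectrum provably takes exponential time. We have not determined the optimal base: it lies between $3/2^{2/3}$ and $2^{3/2}$. The lower bound concerns deterministic algorithms.

The game builds on Bisping's [4], from which we take the first six dimensions, the game model, and the basic moves. That game develops the spectroscopy of Bisping, Jansen and Nestmann [6]. Later work treats silent steps [5] and more general energy updates [15].

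We know of no earlier determination of the complexity of possible worlds. Its closest relatives are equivalence of tree automata [17] and thorough refinement of modal transition systems [3], both EXPTIME-complete. The latter also compares sets of implementations, and its hardness also comes from alternating machines. Deriving provable intractability from alternation goes back to Chandra, Kozen and Stockmeyer [8, 18]. For language problems such as universality, explicit exponential lower bounds are known under the strong exponential time hypothesis [1].

Our explicit base relies on two borrowed ideas. Lemma 4 is the hashing construction of Coppersmith and Winograd [9]. Lemma 6 uses single-use memory and online routing, by which Heath, Kolesnikov and Ostrovsky [13] and Heath [12] simulate RAMs with cyclic circuits. We prove both lemmas in the form needed here.

## A Postponed Proofs

### A.1 Proof of Lemma 4 (Codes)

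Put $N=\binom{h}{h/3}=\theta^{h-o(h)}$ and $D=\binom{2h/3}{h/3}$. There are $ND$ ordered partitions of $[h]$ into three equal parts. Each shares a part, in the same position, with fewer than $3D$ others.

Choose a prime $P$ with $6D<P\le12D$. By Behrend's theorem [2], there is a set $S\subseteq\{1,\dots,(P-1)/2\}$ of size $P^{1-o(1)}$ without nontrivial three-term arithmetic progressions. It has none modulo $P$ either.

Choose $w_1,\dots,w_h,\alpha,\beta\in\mathbb Z_P$ independently and uniformly. With $w(X)=\sum_{j\in X}w_j$, define

$$H_1(A)=\alpha+w(A),\quad H_2(B)=\beta+w(B),\quad H_3(C)=\tfrac12\big(\alpha+\beta+w([h]\setminus C)\big).$$

A partition $(A,B,C)$ *survives* if all three values are in $S$. Since $H_1(A)+H_2(B)=2H_3(C)$, this happens iff $H_1(A)=H_2(B)\in S$. That event has probability $|S|/P^2$ and is independent of $w$.

If another partition $(A',B',C')$ shares a part and also survives, then $w(A')=w(A)$ and $w(B')=w(B)$. This has conditional probability at most $1/P$. So the expected number of survivors that share no part with another survivor is at least

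$$ND\,\frac{|S|}{P^2}\Big(1-\frac{3D}{P}\Big)=\theta^{h-o(h)}.$$

Fix a choice attaining this number, and take these isolated survivors as the code. If $A_x\cup B_y\cup C_z=[h]$, then these sets form a partition, because of their sizes. It survives and shares a part with each of the codewords $x,y,z$. Hence it equals all three. ∎

### A.2 Proof of Lemma 6 (Tight Simulation)

Put $L=(g-1)|z|^2$. We first build an alternating machine with a read-only input, a *long* binary tape of $\ell=L+O(\log L)$ cells, and a *short* tape of $O(\log L)$ cells.

**Records.** We recast the RAM's run as a sequence of $2^\ell$ bit strings $\rho_0,\rho_1,\dots$ of a common length $L^{O(1)}$, with the following properties.

- A record $\rho_t$ may contain a *request*, which is an $\ell$-bit number $r_t\le t$. No number is requested twice.
- The *reply* at time $t$ is $\rho_{r_t}$, or all zeros if there is no request.
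- In time $L^{O(1)}$, one can compute $\rho_0$ from $z$, and $\rho_{t+1}$ from $\rho_t$ and its reply.
- The first bit of the last record says whether the RAM accepts.

To achieve this, store the memory as a binary trie over the addresses, with absent subtrees standing for zeros. A record holds its own number, $z$, the RAM's registers and control state, a pointer to the root, a buffer for one path, and one trie node. Pointers are record numbers.

For a load or store, request the nodes on the path to the address one by one and collect them in the buffer. Then emit updated copies, from leaf to root, in the following records. The old nodes are now unreachable and are never requested again. Each RAM step takes $L^{O(1)}$ records. After halting, the sequence idles.

**Lists.** The task is to turn $t$ into $r_t$ without having room for both. For a bit string $u$ with $1\le|u|\le\ell$, let $\Lambda_u$ list, in increasing order, the times whose request starts with $u$. Let $\Lambda_\varepsilon$ list all times.

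Requests are distinct, so $\Lambda_u$ has at most $2^{\ell-|u|}$ entries. Entry $i$, counted from zero, can thus be named by the $\ell$-bit string $ui$. It *continues with* a bit $c$ if it also occurs in $\Lambda_{uc}$.

The *interval* $(u,v)$ consists of the $(\ell-|u|)$-bit indices that start with $v$. It is *full* if $\Lambda_u$ has entries at all these indices. Let $N(u,v,c)$ count its entries that continue with $c$.

**Claims.** The machine verifies three kinds of claims.

- An *entry claim* says that entry $i$ of $\Lambda_u$ exists and that its record has a given bit.
- A *count claim* says that $(u,v)$ is full and that $N(u,v,c)$ has a given bit.
- A *reply claim* says that the reply at time $t$ has a given bit.

The string $ui$, $uv$, or $t$ is kept on the long tape. Field boundaries and the remaining parameters are kept on the short tape.

The machine can *look up* a bit by guessing it and branching universally. One branch discards the current task and verifies the guess, while the other continues. Lookups therefore need no stack. The verification procedures are as follows.

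1. *Entry of $\Lambda_\varepsilon$.* A bit of $\rho_t$ is an output of a computation of length $L^{O(1)}$. Verify it by following the computation's tableau backward, guessing and universally checking the preceding cells, as in [8]. This uses $O(\log L)$ space. Input bits are read from $z$ or looked up in $\rho_{t-1}$ and its reply.

2. *Count.* For a single index, look up whether its entry continues with $c$. Otherwise, add the counts of the two halves bit by bit, looking up their bits.

3. *Entry $i$ of $\Lambda_{uc}$.* We convert $i$ into an index of $\Lambda_u$ in place. The long tape holds $u\,v\,\sigma$, where $\sigma$ is a number of $\ell-|uv|$ bits. Initially, $v$ is empty and $\sigma=i$.

   While $|uv|<\ell$, guess a bit $b$. If $b=1$, subtract $N(u,v0,c)$ from $\sigma$, looking up its bits. Reject if the result is negative or its leading bit is nonzero. Otherwise, overwrite that leading bit with $b$, making it part of $v$.

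   Finally, check that entry $v$ of $\Lambda_u$ continues with $c$ and has the claimed bit. The subtracted intervals partition the indices below $v$, and their counts sum to $i$. So a successful run finds the right entry. Conversely, with correct guesses, $\sigma$ always counts the entries of the current interval that precede the target and continue with $c$. It therefore fits in the remaining bits.

4. *Reply at $t$.* Look up whether there is a request. If there is none, check that the claimed bit is zero. Otherwise, start with $u=\varepsilon$ and index $t$.

   While $|u|<\ell$, look up the bit $c$ with which the current entry continues, and run the preceding conversion backward. That is, start with the index as $v$ and with $\sigma=0$. Repeatedly turn the last bit $b$ of $v$ into a leading zero of $\sigma$. If $b=1$, add $N(u,v0,c)$ for the shortened $v$.

   Once $v$ is empty, $\sigma$ is the entry's index in $\Lambda_{uc}$. Its leading bit is thus zero and can be overwritten with $c$, extending $u$. When $|u|=\ell$, we have $u=r_t$ and look up the claimed bit in $\rho_u$.

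By induction on accepting trees, only true claims are accepted. For the converse, order the true claims by their time: that of the entry, of the interval's last entry, or of the reply. At equal times, put replies last. Order the others by $|u|$, then entries before counts, and then counts by interval size. With correct guesses, every procedure looks up only earlier claims. So all true claims are accepted.

The machine starts by claiming that the first bit of the last record signals acceptance.

**Packing.** Store $g$ bits of the long tape and a head mark in each cell, using $2^{g+1}$ symbols. Keep the head's offset within its cell in the finite control. At least eight other symbols remain. They suffice for blank, $\#$, and an encoding of the input and short tape in $O(|z|)$ cells.

Return to the first cell after each simulated step, so that forks occur there. The resulting $M$-machine needs $\lceil\ell/g\rceil+O(|z|)\le|z|^2$ cells for long $z$. ∎

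### A.3 Proof of Theorem 4 (Classification)

**Hardness with shallow negations.** Assume the conditions of the theorem, and first let $e_5<\infty$ or $\nu(e)=0$. Then some $K\ge1$ bounds both $e_7$ and the depth of all negative clauses in $\mathcal O_e$. Indeed, if $\nu(e)=0$, negations occur only in special refusals.

In the system of Lemma 5, use a fresh action $\tau$ to replace each transition $r\xrightarrow{a}r'$ by

$$r\xrightarrow{a}(r',K)\xrightarrow{\tau}(r',K-1)\xrightarrow{\tau}\cdots\xrightarrow{\tau}(r',0)=r'.$$

This multiplies the number of processes by at most $K+1$. The negation-free formulas of Lemma 5 still work after inserting $\langle\tau\rangle^K$ behind each modality, and they lie in $\mathcal O_e$.

For the converse, let $r,r'\ne\bot$. No formula of depth at most $K$ separates $(r,j)$ from $(r',j)$. Within that depth, both show $j$ steps labeled $\tau$, then all original actions, and then only $\tau$-steps.

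Each formula of $\mathcal O_e$ consists of clauses of depth at most $K$ and observations of pairwise different actions. So if it distinguishes $o\ne\bot$ from $Q\not\ni\bot$, where these are original processes, we again obtain a partition into sets $Q_a$. For nonempty $Q_a$, a shallower formula distinguishes some $(o_a,K)$ from $\delta_a(Q_a)\times\{K\}$. This set contains $(\bot,K)$, so $o_a\ne\bot$.

Discard $(\bot,K)$ and repeat the argument along the $K$ steps labeled $\tau$. This establishes $(\dagger)$ for $\mathcal O_e$, which is all that the proof of Lemma 5 needs.

**Hardness with deep negations.** Now let $e_5=\infty$ and $0<\nu(e)<\infty$. We reduce from $e'=e-\mathbf 1_\neg$, using a construction familiar from nested simulation [11]. Given $p,q$ and an existing action $b$, add processes $p'=b.q$ and $q'=b.p+b.q$. We claim that $p'\preceq_e q'$ iff $p\preceq_{e'}q$.

If $\varphi\in\mathcal O_{e'}$ distinguishes $p$ from $\{q\}$, then $\bigwedge\{\neg\langle b\rangle\varphi\}\in\mathcal O_e$ distinguishes $p'$ from $\{q'\}$.

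Conversely, take a smallest $\varphi\in\mathcal O_e$ distinguishing $p'$ from $\{q'\}$. It is not an observation, since $q'$ has every transition of $p'$. It is not a refusal, since both enable the same actions. By minimality, a clause of $\varphi$ that fails at $q'$ must be negative. Hence a smaller $\psi\in\mathcal O_{e'}$ distinguishes $q'$ from $\{p'\}$. Take a smallest such $\psi$.

It cannot be a conjunction. A positive clause failing at $p'$ would contradict the minimality of $\psi$, and a negative one that of $\varphi$. So $\psi=\langle b\rangle\chi$, where $\chi\in\mathcal O_{e'}$ is false at $q$ and true at $p$. This proves the claim.

After $\nu(e)$ such reductions, we reach the shallow case. The size blowup is linear, and the proof of Theorem 3 uses the assumed algorithm only on the systems of Lemma 5. We obtain EXPTIME-hardness and exclude time $O^*(c^n)$ for $c<\theta^{1/(K+1)}$. Theorem 2 supplies the upper bound.

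**Polynomial space.** Suppose the conditions of the theorem fail. If $e_1=e_2=e_5=\nu(e)=\infty$, we can replace each positive clause $\varphi$ by $\neg\bigwedge\{\neg\varphi\}$. So $\mathcal O_e$ expresses all of Hennessy–Milner logic, and $\preceq_e$ is bisimilarity, which is in P [14]. Otherwise, $\min(e_1,\dots,e_4)<\infty$ or $e_3=e_4=e_7=\infty$.

There are polynomially many pairs of a clause position and a reachable energy. We compute the winning pairs in rounds. Each round tests the decisions from every such pair. Whenever a play meets another clause position, it counts as won exactly if an earlier round established this. By induction on the derivation of wins, the table is correct once it stabilizes. This takes polynomially many rounds. A last test handles the initial position.

For each test, guess a winning strategy depth-first. Answers are checked in the table, so the strategy branches only at splits with two nonempty sides. Explore the light side first, keeping the other on a stack. The stack height is the number of these splits at which the current play took the light side. It is polynomial in each remaining case:

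- If $e_3=e_4=e_7=\infty$, the proof of Lemma 2 always chooses $Q_*=\varnothing$. No splits are needed.
- If $e_2<\infty$, a play contains at most $(m+1)e_2$ splits.
- If $K=\min(e_1,e_3,e_4)<\infty$, at most $K$ observation or action-slot moves follow the first light side. Between such moves, the set of processes never grows, and every branching split shrinks it. So the height is at most $1+(K+1)n$.

Each test is therefore in nondeterministic polynomial space, which equals PSPACE [16]. ∎
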